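\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Monolithic modules and the Krull dimension of primitive factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16D50, 16P40, 16P60}

\begin{abstract}
Let $A$ be a Noetherian complex algebra which is spanned by ordered monomials in finitely many elements and satisfies a form of the condition $\chi_1$ of Artin and Zhang. We show that if the injective hulls of the simple $A$-modules are locally Artinian, then every primitive factor of $A$ has Krull dimension at most one. No commutation relations are assumed. In finite Gelfand--Kirillov dimension this leads to a characterization of the property.
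\end{abstract}
\maketitle

\section{Introduction}
A module is \emph{monolithic} if it has a simple essential submodule. We ask which Noetherian rings $A$ satisfy the following condition.
\begin{center}
$(\diamond)$\quad Every finitely generated monolithic left $A$-module is Artinian.
\end{center}
Equivalently, simple modules have locally Artinian injective hulls. The case of integral group rings of polycyclic groups, due to Jategaonkar and Roseblade, settled a problem of P. Hall on residual finiteness; see \cite{CM} for the history. Jategaonkar \cite{J} also proved $(\diamond)$ for fully bounded Noetherian rings and deduced Jacobson's conjecture for them. The general conjecture has recently been disproved by Fang and Bell \cite{FB}. Prime Noetherian rings of Krull dimension at most one have property $(\diamond)$, see \cite{CLP}.

Many familiar algebras do not. Stafford \cite{St} showed this for the higher Weyl algebras, and Carvalho and Musson \cite{CM} for the quantum plane and the quantized Weyl algebra at a non-root of unity. Musson \cite{Mu} gave a construction from a suitable normal element, and completed the classification for down-up algebras in characteristic zero. There are also classifications for nilpotent Lie superalgebras \cite{HL} and for differential operator rings over a polynomial ring in one variable \cite{CHL}. Brown, Carvalho and Matczuk \cite{BCM} treated skew polynomial rings over affine commutative algebras over uncountable fields. In each case the non-Artinian module is built from the defining relations. Both \cite{CM} and \cite{Mu} point to the lack of a criterion that would explain the examples.

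We give such a criterion. Throughout, $k$ is an uncountable algebraically closed field of characteristic zero. Following Shirshov, we say that a $k$-algebra $A$ has \emph{finite height} if
$$A=k[\xi_1]\,k[\xi_2]\cdots k[\xi_r]$$
for some elements $\xi_i\in A$, not necessarily distinct. Any algebra with a basis of Poincar\'e--Birkhoff--Witt type has finite height. We also use the condition
\begin{center}
$(\chi)$\quad $\dim_k\Ext^1_A(V,M)<\infty$ for right modules $V,M$\\ with $V$ finite dimensional and $M$ finitely generated.
\end{center}
Both conditions pass to factor rings. They hold for enveloping algebras of finite dimensional Lie algebras, Weyl algebras, quantum affine spaces, quantum matrices, Noetherian down-up algebras and group algebras of polycyclic-by-finite groups; see Section \ref{prelim} for $(\chi)$. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a Noetherian $k$-algebra of finite height satisfying $(\chi)$. If $A$ has property $(\diamond)$, then every primitive factor of $A$ has Krull dimension at most one. In particular, if $A$ is primitive, then $(\diamond)$ holds if and only if $A$ has Krull dimension at most one.
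\end{theorem}

Condition $(\chi)$ enters only in the last step, and is not needed for a primitive factor that has a smallest nonzero ideal. In finite Gelfand--Kirillov dimension there is a converse.

\begin{theorem}\label{char}
Let $A$ be a Noetherian $k$-algebra of finite height and finite GK-dimension satisfying $(\chi)$. Then $A$ has property $(\diamond)$ if and only if
\begin{itemize}
\item[(a)] every primitive factor of $A$ has Krull dimension at most one, and
\item[(b)] every prime factor of $A$ with a faithful finitely generated monolithic module is primitive.
\end{itemize}
Condition {\rm (b)} is automatic if, in each non-primitive prime factor, every primitive ideal contains a nonzero normal element.
\end{theorem}

It follows that such an algebra has property $(\diamond)$ as soon as its prime factors do. For these algebras this answers a question of Musson \cite[Section 5(d)]{Mu}. The statement is false for general Noetherian rings \cite{GS}. As a further application we determine which three-dimensional Sklyanin algebras have property $(\diamond)$. We do not know whether Theorem \ref{main} holds for all affine Noetherian $k$-algebras, or whether (b) follows from (a).

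Here is an outline of the proof. Let $A$ be primitive with property $(\diamond)$ and Goldie quotient ring $Q$. By solving equations $(t-c)x=e$ in injective hulls we obtain a family of simple modules whose generic member is torsionfree over $A$. The main work is to show that one parameter suffices. If it does not, then we deform a suitable extension of $Q[t]$-modules to a simple module, and this yields a family with fewer parameters. From a one-parameter family we deduce that $Q/A$ is locally Artinian.

The use of generic resolvents goes back to Amitsur, and they are applied to division algebras in \cite{BR}. That generic operators define large simple modules is the theme of Bernstein and Lunts \cite{BL}, who work with characteristic varieties. Section \ref{rank} may be seen as a substitute for that geometry.

\section{Preliminaries}\label{prelim}
Noetherian means left and right Noetherian. Modules, primitivity and Krull dimension are taken on the left unless stated otherwise, and homomorphisms of left modules are written on the right. Over a Noetherian ring with property $(\diamond)$, the class of locally Artinian modules is closed under subquotients, extensions and essential extensions.

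There are two easy ways to verify $(\chi)$. First, suppose that $A$ has a filtration whose associated graded ring is connected graded, Noetherian and satisfies $\chi_1$. For example this ring may be commutative, or a factor of a Noetherian Artin--Schelter regular algebra \cite[Section 8]{AZ}. Then $(\chi)$ holds, because $\operatorname{gr}\Ext^1(V,M)$ is a subquotient of $\Ext^1(\operatorname{gr}V,\operatorname{gr}M)$. Second, suppose that each finite dimensional $V$ has finite projective dimension and that all $\Ext^i(V,A)$ are finite dimensional, as for the group algebras above. Then $(\chi)$ follows from $\operatorname{RHom}(V,M)=M\otimes^{L}\operatorname{RHom}(V,A)$.

All extension fields $K$ of $k$ that we use have the same cardinality as $k$. We put $A_K=A\otimes_kK$. If $K'/K$ is finite, then $A_{K'}$-modules of finite length have finite length over $A_K$, see \cite[Section 10.1]{MR}. The Noetherian assertion in the next lemma is due to Bell \cite{Be}.

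\begin{lemma}\label{base}
Let $A$ be a Noetherian $k$-algebra of countable dimension, and let $k\subseteq K\subseteq K'$ be fields.
\begin{itemize}
\item[(a)] The ring $A_K$ is Noetherian, and has property $(\diamond)$ if $A$ does.
\item[(b)] If $X$ is an $A_K$-module of finite length, then $\dim_K\End X<\infty$ and $X\otimes_KK'$ has finite length over $A_{K'}$.
\end{itemize}
\end{lemma}
\begin{proof}
The structure constants of $A$ lie in a countable subfield $k_0$, and $\overline K$ is $k_0$-isomorphic to $k$. So $A_{\overline K}\cong A$ as rings, and $A_K$ is Noetherian by faithful flatness.

Let $S$ be a simple $A_K$-module. Each submodule of $S\otimes\overline K$ is finitely generated, so is defined over a finite Galois extension of $K$, over which $S$ becomes semisimple. Thus $S\otimes\overline K$ is a finite direct sum of simple modules. These have countable dimension, hence endomorphism ring $\overline K$, and so remain simple over every larger field. This gives (b).

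If $M$ is a finitely generated essential extension of $S$, then $M\otimes\overline K$ is an essential extension of $S\otimes\overline K$, even over $A_K$. So if $A$ has property $(\diamond)$, then $M\otimes\overline K$ and $M$ are Artinian.
\end{proof}

The next lemma holds because the modules $L[\nu_1,\dots,\nu_s]$ and $L^n$ are semisimple.

\begin{lemma}\label{dens}
Let $\Lambda$ and $R$ be algebras over a field, with $R$ commutative, and let $L$ be a simple $\Lambda\otimes R$-module with endomorphism ring $D$.
\begin{itemize}
\item[(a)] Every nonzero $\Lambda\otimes R$-submodule of $L[\nu_1,\dots,\nu_s]$ contains $Lg$ for some nonzero $g\in D[\nu_1,\dots,\nu_s]$.
\item[(b)] If $q_1,\dots,q_n\in\Hom_\Lambda(N,L)$ are right linearly independent over $D$, then the image of $(q_1,\dots,q_n)$ generates $L^n$ over $\Lambda\otimes R$.
\end{itemize}
\end{lemma}

\emph{Until the end of Section \ref{prim}, $A$ is a primitive, non-Artinian, Noetherian $k$-algebra of finite height with property $(\diamond)$.}

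A \emph{base field} is a purely transcendental extension $F$ of $k$ of countably infinite transcendence degree. The center of the Goldie quotient ring $Q_k$ of $A$ embeds in the endomorphism ring of a faithful simple module, so it is $k$. Hence $A_F$ is prime, its Goldie quotient ring $Q_F$ has center $F$, and $Q_F\otimes_FK$ is simple Noetherian for every finitely generated extension $K$ of $F$. We write $Q=Q_F$ when $F$ is understood. Clearing denominators shows that an essential extension of $Q\otimes K$-modules is essential over $A_K$.

Let $\nu$ be a new variable. For a $Q$-module $L$ of finite length we put $L(\nu)=Q_{F(\nu)}\otimes_QL$. Elements of such modules, and homomorphisms between them, have Laurent expansions in $\nu$ and in $\nu^{-1}$.

Suppose that $L$ is simple over $Q\otimes R$, where $R$ is commutative, with endomorphism ring $D$. Then $L(\nu)$ is simple over $Q_{F(\nu)}\otimes_F R$, and its endomorphism ring is the quotient division ring of $D[\nu]$. Indeed, Lemma \ref{dens}(a) applies to the intersection of a nonzero submodule with $L[\nu]$, and to $\{x\in L[\nu]: xu\in L[\nu]\}$ for an endomorphism $u$.

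\section{Resolvents}

\begin{lemma}\label{res}
Let $R$ be a left Noetherian $K$-algebra, $M$ a finitely generated $R$-module with an endomorphism $c$, and $\varphi:M\to X$ a homomorphism. Let $E$ be the injective hull of $X_{K(t)}=X\otimes_KK(t)$ over $R\otimes_KK(t)$. There is an $R$-homomorphism $\psi:M\to E$ such that
$$t(u\psi)-uc\psi=u\varphi\qquad(u\in M).$$
If $u\psi\in X_{K(t)}$, then its expansion in $t^{-1}$ is $\sum_{j\ge0}(uc^j\varphi)t^{-j-1}$. In particular $u\psi=0$ implies that $uc^j\varphi=0$ for all $j$.
\end{lemma}
\begin{proof}
The endomorphism $t-c$ of $M\otimes K(t)$ is injective, and we obtain $\psi$ by extending $\varphi$ along it. By induction
$$uc^n\psi=t^n(u\psi)-\sum_{j<n}(uc^j\varphi)t^{n-1-j}.$$
If $u\psi\in X_{K(t)}$, then these elements lie in $M\psi\cap X_{K(t)}$. This $R$-module is finitely generated, so its elements have bounded degree in $t$. Divide by $t^n$ and let $n\to\infty$.
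\end{proof}

A \emph{point} is a triple $(F,K,Y)$, where $F$ is a base field, $K$ is a finitely generated extension of $F$, and $Y$ is a simple $Q_F\otimes_FK$-module such that
\begin{itemize}
\item $Y$ has finite length over $Q_F$,
\item the endomorphism ring of $Y$ is $K$, and
\item $Y$ is locally Artinian over $A_K$.
\end{itemize}
Its \emph{rank} is $\trdeg_FK$. The rank is positive, since $A_F$ embeds in a finite power of $Y$ and is not Artinian. The triple $(F(\nu),K(\nu),Y(\nu))$ is a point of the same rank, because $Y(\nu)$ is an essential extension of $Y\otimes_KK(\nu)$.

\begin{lemma}\label{point}
Let $K$ be finitely generated over a base field $F$, and let $W$ be a locally Artinian $A_K$-module. Suppose that $z_1,\dots,z_s\in K$ are algebraically independent over $F$, and that $W$ is not a torsion module over $A_{F(z_1,\dots,z_s)}$. Then there is a point of rank at most $\trdeg_FK-s$.
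\end{lemma}
\begin{proof}
Enlarge the set of the $z_i$ to one that is maximal with these properties, and let $F'$ be the field it generates over $F$. The nonzero module $W'=Q_{F'}\otimes_{A_{F'}}W$ is an essential extension of a factor of $W$, so is locally Artinian.

By maximality, for every $z\in K$, finitely generated $Q_{F'}[z]$-submodules of $W'$ have finite length over $Q_{F'}$. Applying this to finitely many generators of $K$ over $F'$, we find a nonzero $Q_{F'}$-submodule of finite length which is stable under these generators, and hence under $K$. Let $Y$ be a simple $Q_{F'}\otimes K$-submodule of it.

Any two nonzero $A_K$-submodules of $Y$ meet, as one sees by clearing denominators. So $Y$ has simple socle over $A_K$, and the division ring $\End Y$ is finite dimensional over $K$ by Lemma \ref{base}. Replace $K$ by a maximal subfield of $\End Y$.
\end{proof}

\begin{prop}
Points exist.
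\end{prop}
\begin{proof}
Let $S=As$ be a faithful simple module and $F$ a base field. Start with $X=S\otimes F$, $e=s$ and $K=F$. Apply Lemma \ref{res} with $R=M=A_K$, with $c$ right multiplication by $\xi_r$, and with $a\varphi=ae$. We obtain a locally Artinian $A_{K(t)}$-module $E$ and an element $e'=1\psi$ such that $ae'=0$ implies $a\,k[\xi_r]e=0$, for $a\in A_K$.

Repeat this with $E,e',K(t)$ and $\xi_{r-1}$, and so on. After $r$ steps we have an element of a locally Artinian module whose annihilator in $A_F$ kills $k[\xi_1]\cdots k[\xi_r]s=S$, and so is zero. Now apply Lemma \ref{point}.
\end{proof}

\section{Modules over $Q[t]$}
Fix a base field $F$. A \emph{pair} $(L,c)$ is a $Q$-module $L$ of finite length with an endomorphism $c$, regarded as a $Q[t]$-module. A \emph{line} is a simple pair in which $c$ is transcendental over $F$. We write $\Hom$ for $\Hom_Q$. Since $Q$ is semisimple,
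$$\Ext^1_{Q[t]}((L,c),(L',c'))=\Hom(L,L')/\{cq-qc':q\in\Hom(L,L')\}.$$

Let $(L,c)$ and $(L',c')$ be semisimple pairs with endomorphism rings $C$ and $C'$. Call $p\in\Hom(L,L')$ \emph{finite} if there are a $Q$-module $U$ of finite length, commuting endomorphisms $x,y$ of $U$, and maps $\alpha:L\to U$, $\beta:U\to L'$ such that
$$p=\alpha\beta,\qquad c\alpha=\alpha x,\qquad y\beta=\beta c'.$$

\begin{lemma}\label{fin}
The following are equivalent.
\begin{itemize}
\item[(a)] The map $p$ is finite.
\item[(b)] The left $C$-module $\sum_jCpc'^j$ is finitely generated.
\item[(c)] The right $C'$-module $\sum_jc^jpC'$ is finitely generated.
\item[(d)] For a new variable $\lambda$, there is $q:L(\lambda)\to L'(\lambda)$ with $p=cq-q(c'+\lambda)$.
\end{itemize}
\end{lemma}
\begin{proof}
If (a) holds, then $pc'^j=\alpha y^j\beta$, and the $\alpha y^j$ lie in $\Hom_{Q[t]}(L,(U,x))$, which has finite length over $C$. This gives (b). Conversely, if $pc'^n=\sum_{j<n}u_jpc'^j$ with $u_j\in C$, take $U=L[y]/L[y](y^n-\sum u_jy^j)$, with $x=c$ and $(ly^j)\beta=lpc'^j$. The equivalence of (a) and (c) is dual. If (a) holds, then $q=\alpha(x-y-\lambda)^{-1}\beta$ satisfies (d).

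Assume (d), and put $\theta(p)=cp-pc'$. Then $q=-\sum_{j\ge0}\theta^j(p)\lambda^{-j-1}$. Define $\pi_i:L\to (L')^{\mathbb N}$ by $l\pi_i=(l\theta^{i+j}(p))_{j\ge 0}$. For each $l\in L$, some monic polynomial in $Q[\lambda]$ multiplies $lq$ into $L'[\lambda]$. This is a linear recurrence for the $l\pi_i$ with coefficients in $Q$, so $U=\sum_iL\pi_i$ has finite length. Let $\sigma$ be the shift and let $y$ act as $c'$ in each coordinate. Then $\pi_i\sigma=\pi_{i+1}$ and $\pi_iy=c\pi_i-\pi_{i+1}$. So (a) holds with $x=y+\sigma$, $\alpha=\pi_0$ and $\beta$ the first coordinate.
\end{proof}

The finite maps form a sub-bimodule of $\Hom(L,L')$, and we denote the factor by $H(L,L')$. We record three consequences of the lemma.
\begin{itemize}
\item[(H1)] If $L$ is simple, then $p$ is not finite exactly when the $pc'^j$ are left independent over $C$. In general no nonzero element of $H(L,L')$ is killed by a monic polynomial in $C[y]$, where $y$ acts as $c'$ on the right. The symmetric statements hold for $C'$ and $c$.
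\item[(H2)] The bimodule $H(L,L')$ embeds in $\Ext^1((L(\lambda),c),(L'(\lambda),c'+\lambda))$.
\item[(H3)] If $p:L(\nu)\to L'(\nu)$ is finite, then so is every coefficient of its expansion in $\nu^{-1}$.
\end{itemize}
For (H3) we may take $L$ simple. If the leading coefficient is not finite, then the $pc'^j$ are independent over $C((\nu^{-1}))$, a contradiction. Subtract the leading term and repeat.

\begin{lemma}\label{deform}
For any nonzero pair $(M,c)$ there is $c_\gamma\in\End_Q(M)[\gamma]$ with constant term $c$ such that $(M(\gamma),c_\gamma)$ is simple.
\end{lemma}
\begin{proof}
By Morita equivalence we may suppose that $Q$ is a division ring. Let $e_1,\dots,e_n$ be a basis of $M$. Put $c_\gamma=c+N$, where $e_iN=\gamma e_{i+1}$ for $i<n$ and $e_nN=\gamma^2e_1$. Give $\sum a_ie_i$ the degree $\max_i(\deg_\gamma a_i+i/n)$. Then $N$ raises degrees by exactly $1+1/n$, and $c$ raises them by less than $1$. So for $v\ne0$ the vectors $v,vc_\gamma,\dots,vc_\gamma^{n-1}$ have distinct degrees modulo $\mathbb Z$, and form a basis.
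\end{proof}

\begin{lemma}\label{residue}
Let $(L,c)$ and $(L',c')$ be semisimple pairs, and let $(M,\eta)$ be a sum of copies of one simple pair, with endomorphism ring $G$. Let $p_i:L\to M$ and $p_i':M\to L'$. If $\sum_ip_i(\nu-\eta)^{-1}p_i'$ is finite, then
$$\sum_i\overline{p_i}\otimes\overline{p_i'}=0\quad\text{in }H(L,M)\otimes_GH(M,L').$$
\end{lemma}
\begin{proof}
By decomposing $L$ and $M$ we may assume that both are simple. Let $D$ be the endomorphism ring of $(L,c)$. By Lemma \ref{fin}(b), after clearing denominators, there are $g_a\in D[\nu]$, not all zero, with
$$\sum_{a,i}g_a\,p_i(\nu-\eta)^{-1}p_i'c'^a=0.$$
Let $D[\nu]$ act on $\Hom(L,M)$ by $(d\nu^l)*p=dp\eta^l$. The coefficient of $\nu^{-j-1}$ in the relation gives $\sum_{a,i}(g_a*p_i)\eta^jp_i'c'^a=0$ for all $j\ge0$. By Lemma \ref{dens}(b) it follows that $\sum_{a,i}(g_a*p_i)\otimes p_i'c'^a=0$ in $\Hom(L,M)\otimes_G\Hom(M,L')$.

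Thus our tensor is killed by $\sum g_ay^a\in D[\nu,y]$, where $y$ acts as $c'$ on the right. By (H1), $H(L,M)$ is torsionfree over $D[\nu]$, and $H(M,L')$ is torsionfree over the principal ideal domain $G[y]$. So $H(M,L')$ is a directed union of free $G[y]$-modules, and the tensor product is a directed union of direct sums of copies of $H(L,M)[y]$. It is therefore torsionfree over $D[\nu,y]$.
\end{proof}

\begin{prop}\label{nonzero}
Let $(L,c)$ and $(L',c')$ be lines.
\begin{itemize}
\item[(a)] We have $H(L,L')\ne0$.
\item[(b)] There are infinitely many non-isomorphic lines $L_j$ with $\Ext^1(L,L_j)\ne0$, and infinitely many with $\Ext^1(L_j,L)\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
Only finitely many of the variables of $F$ are needed to define the two lines. So for (a) it is enough to find a map that is not finite after adjoining two new variables $\gamma,\nu$. Let $D,D'$ be the endomorphism rings of the lines.

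The simple ring $Q\otimes_FF(t)$ acts faithfully on $L'$. If $L'$ were finite dimensional over $D'$, this ring would embed in a finite power of $L'$, which has finite length over $Q$. So $L'$ is infinite dimensional.

Suppose that each $\xi_i$ acts locally algebraically on the $D'$-space $L'$, and let $0\neq l\in L'$. By finite height, $AlD'$ is finite dimensional. Regular elements of $A_F$ act bijectively on it, so it is stable under $Q$ and equals $L'$, a contradiction. Hence there are $\xi\in A$ and $p':Q\to L'$ such that the $\xi^jp'$ are right independent over $D'$, where $\xi$ acts on $Q$ by right multiplication. The same argument for the right $Q$-module $\Hom(L,Q)$ gives $\xi'\in A$ and $p:L\to Q$ with the $p\xi'^j$ left independent over $D$.

Apply Lemma \ref{deform} to $(Q,\xi')\oplus(Q,\xi)$, and call the resulting simple pair $(M,\eta)$. Regard $p$ as a map into the first summand and $p'$ as a map from the second. The $p\eta^j$ are independent over $D((\gamma))$, since their constant terms are independent over $D$. Thus $p$ is not finite, and similarly $p'$ is not. By Lemma \ref{residue}, $p(\nu-\eta)^{-1}p'$ is not finite.

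For (b) take $L_j=(L,c+\lambda_j)$, where $\lambda_j$ runs through the variables of $F$ not needed to define $L$. Both extension groups are nonzero by (a) and (H2). For $i\neq j$, a map $q$ with $(c+\lambda_i)q=q(c+\lambda_j)$ is zero, as its leading coefficient in $\lambda_j$ shows.
\end{proof}

\section{Points of Minimal Rank}\label{rank}
Let $m$ be the least rank of a point, and let $(F,K,Y)$ be any point of rank $m$. Write $K=F(w_1,\dots,w_l)$ and $B=\End_Q(Y)$. Then $K$ is its own centralizer in $B$.

Let $c\in K$ be transcendental over $F$. The isotypic components of the socle of $(Y,c)$ are stable under $K$, so $(Y,c)$ is a sum of copies of one line. For two such elements put $H(c,c')=H((Y,c),(Y,c'))$. This is a factor of $B$, nonzero by Proposition \ref{nonzero}, and a module over the Noetherian ring $K\otimes K=K\otimes_FK$. The \emph{dimension} of a prime of $K\otimes K$ will mean the transcendence degree over $F$ of its residue field. Since $K\otimes K$ is a localization of an affine $F$-algebra, dimension decreases strictly along chains of primes.

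The following proposition is where minimality is used. Cutting down an endomorphism ring by prescribing invariant subspaces is an idea of Brenner \cite{Br}.

\begin{prop}\label{radical}
The annihilator in $K\otimes K$ of any element of $H(c,c')$ is a radical ideal, and every prime containing it has dimension at most $m+1$.
\end{prop}
\begin{proof}
We prove the following claim for all points of rank $m$.

\smallskip
\emph{Suppose that the lines occurring in $(Y,c)$ and $(Y,c')$ are not isomorphic, and let $0\ne h\in\Ext^1((Y,c),(Y,c'))$. Then $K$ is finite over the subfield $K_h=\{u\in K:uh\in hK\}$.}
\smallskip

Granting this, the bimodule $KhK$ is a factor of $K\otimes_{K_h}K$, which is a finite product of finite extensions of $K$. We apply this to the point over $F(\lambda)$ and the elements $c$ and $c'+\lambda$, whose lines are not isomorphic by the last sentence of the proof of Proposition \ref{nonzero}. By (H2), $K\otimes K$ modulo the given annihilator embeds in a finite product of fields of transcendence degree $m+1$ over $F$, as required.

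To prove the claim, suppose that $\trdeg_FK_h\le m-1$. Note that $c\in K_h$, since $ch=hc'$.

\smallskip
\emph{Step 1: A pair with few endomorphisms.}
Let $L,L'$ be the lines in $(Y,c)$ and $(Y,c')$. Consider the following submodules of $Y^2$: the two summands, the diagonal, and the graphs of $w_1,\dots,w_l$. An endomorphism of the $Q$-module $Y^2$ preserving all of them has the form $u\oplus u$ with $u\in K$. Choose finitely many surjections $\pi_i:(Y,c)^2\to L$ such that each of these submodules is an intersection of kernels of the $\pi_i$. Choose finitely many injections $\iota_j:L'\to(Y,c')^2$ such that each is a sum of images of the $\iota_j$.

By Proposition \ref{nonzero}(b) there are lines $L_i,L_j'$ and nonzero classes $g_i\in\Ext^1(L,L_i)$, $g_j'\in\Ext^1(L_j',L')$, with all of $L,L',L_i,L_j'$ pairwise non-isomorphic. Let $(M,\eta)$ be the extension
$$0\longrightarrow (Y,c')^2\oplus\bigoplus_iL_i\longrightarrow M\longrightarrow (Y,c)^2\oplus\bigoplus_jL_j'\longrightarrow0$$
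whose class has the components $\pi_ig_i$ and $g_j'\iota_j$, the component $h$ between the first copies of $Y$, and no others.

An endomorphism of $(M,\eta)$ is determined by the maps it induces on the isotypic components of the two ends. Call them $U$ on $(Y,c)^2$, $U'$ on $(Y,c')^2$, and $u_i,u_j'$ on $L_i,L_j'$. They commute with the class. Restricting the equation $U\pi_ig_i=\pi_ig_iu_i$ to $\ker\pi_i$, and using $g_i\neq0$, shows that $U$ preserves $\ker\pi_i$. Dually $U'$ preserves the image of each $\iota_j$. Hence $U=u\oplus u$ and $U'=u'\oplus u'$ with $u,u'\in K$, and $uh=hu'$. If $u=0$, these equations give $u'=0$, $u_i=0$ and $u_j'=0$. Thus $\End(M,\eta)$ embeds in $K_h$.

\smallskip
\emph{Step 2: A map $M\to Y$ satisfying no relation.}
Choose $e\in B$ with nonzero image in $H(c,c)$. By (H1) its annihilator in $K\otimes K$ contains no nonzero element of $F[c]\otimes K$. So the annihilator lies in a prime modulo which $c\otimes1$ is transcendental over $1\otimes K$. In the residue field, $K_h\otimes1$ and $1\otimes K$ generate a field of transcendence degree at least $m+1$. Hence there are $z_1,z_2\in K$ such that the $1\otimes z_i$ are algebraically independent over $K_h\otimes1$. In particular $\sum_\alpha u_\alpha ez^\alpha\ne0$ whenever the $u_\alpha\in K_h$ are not all zero, where $z^\alpha$ denotes a monomial in $z_1,z_2$.

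Let $\varphi:M\to Y$ be the projection onto the first copy of $(Y,c)$, followed by $e$. By Step 1,
\begin{equation}\label{free}
\sum_\alpha f_\alpha\varphi z^\alpha\ne0\quad\text{if the }f_\alpha\in\End(M,\eta)\text{ are not all zero.}
\end{equation}

\smallskip
\emph{Step 3: A point of smaller rank.}
Let $(M(\gamma),\eta_\gamma)$ be the simple pair given by Lemma \ref{deform}. Then (\ref{free}) holds for this pair as well, since the terms of lowest order in $\gamma$ of a relation would give a relation for $(M,\eta)$.

Apply Lemma \ref{res} to $R=Q_{F(\gamma)}\otimes_{F(\gamma)}K(\gamma)$, the module $M(\gamma)\otimes_{F(\gamma)}K(\gamma)$, the endomorphism $\eta_\gamma$, and the $K(\gamma)$-linear extension of $\varphi$ with values in $Y(\gamma)$. The module $E$ is locally Artinian over $A_{K(\gamma,t)}$. The set of $x\in M(\gamma)[z_1,z_2]$ with $x\eta_\gamma^j\varphi=0$ for all $j$ is a $Q_{F(\gamma)}[t]$-submodule, where $t$ acts as $\eta_\gamma$. It is zero by Lemma \ref{dens}(a) and (\ref{free}). So $\psi$ embeds $M(\gamma)[z_1,z_2]$ in $E$, and $E$ is not torsion over $A_{F(\gamma,z_1,z_2)}$.

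As $K(\gamma,t)$ has transcendence degree $m+1$ over $F(\gamma)$, Lemma \ref{point} gives a point of rank at most $m-1$. This is a contradiction.
\end{proof}

\begin{prop}\label{one}
We have $m=1$.
\end{prop}
\begin{proof}
Fix $c_0\in K$ transcendental over $F$, and let $c$ be any such element. Let $\fp$ and $\fq$ be associated primes of $H(c_0,c)$ and $H(c,c_0)$, and let $b_1,b_2\in B$ have images $\bar b_1,\bar b_2$ with these annihilators. By (H1), $1\otimes c$ is transcendental over $K\otimes1$ modulo $\fp$, and $c\otimes1$ is transcendental over $1\otimes K$ modulo $\fq$. By Proposition \ref{radical} both primes have dimension $m+1$.

\smallskip
\emph{Step 1: A constant annihilator.}
Adjoin variables $\nu_0,\dots,\nu_l$, and put
$$e=b_1(\nu_1-w_1)^{-1}\cdots(\nu_l-w_l)^{-1}(\nu_0-c)^{-1}b_2 .$$
Let $\bar e$ be its image in $H(c_0,c_0)$, formed over the enlarged base field, and let $\fa'$ be the annihilator of $\bar e$ in $(K\otimes K)[\nu_0,\dots,\nu_l]$.

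Let $\partial=\partial/\partial\nu_i$. Differentiating a monic relation and using (H1) shows that $\partial$ preserves finite maps, so it acts on $H(c_0,c_0)$. If $f\in\fa'$, then $f\partial\bar e=-(\partial f)\bar e$, whence $f^2\partial\bar e=0$. The annihilator of $\partial\bar e$ is radical by Proposition \ref{radical}. So $f\partial\bar e=0$ and $\partial f\in\fa'$. Since the characteristic is zero, $\fa'$ is generated by $\fa=\fa'\cap(K\otimes K)$.

A prime containing $\fa$ extends to a prime of the same dimension over the enlarged base field, containing the annihilator of $\bar e$. So its dimension is at most $m+1$.

\smallskip
\emph{Step 2: The ideal $\fa$, acting on the outer sides, kills $\bar b_1\otimes\bar b_2$ in $H(c_0,c)\otimes_KH(c,c_0)$.}
Let $a\in\fa$, $R=F[w_1,\dots,w_l]$ and $C=\End(Y,c)$. By (H3), the map $a\cdot(b_1w(\nu_0-c)^{-1}b_2)$ is finite for every $w\in R$. By Lemma \ref{residue}, $a\cdot(\bar b_1w\otimes\bar b_2)=0$ in the tensor product over $C$.

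Write $a\cdot(\bar b_1\otimes\bar b_2)=\sum_{i=1}^nx_i\otimes y_i$ in the tensor product over $K$, with the $x_i$ right independent over $K$. Then $\sum f(x_i)wy_i=0$ for all $w\in R$ and all right $C$-linear maps $f:H(c_0,c)\to C$. These maps separate elements, since $C$ is simple Artinian.

As $Y$ is simple over $Q\otimes R$, the ring $C$ is a simple $C$--$R$-bimodule with endomorphism ring $K$. By Lemma \ref{dens}(b) the tuples $(f(x_i)w)_i$ generate $C^n$ as a left $C$-module. So every $y_i$ is zero.

\smallskip
\emph{Step 3: The field}
$$\Lambda(\fp)=\{w\in K:1\otimes w\text{ is algebraic over }K\otimes1\text{ modulo }\fp\}$$
\emph{has transcendence degree $m-1$ over $F$, and depends only on $c$.}
Let $\Omega$ be a large algebraically closed field, and use a bar for algebraic closure in $\Omega$. Choose $F$-embeddings of $K$ in $\Omega$ with images $K_1,K_2,K_3$, such that the first two define the prime $\fp$, the last two define $\fq$, and $K_1$, $K_3$ are algebraically independent over $K_2$.

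The tensor $\bar b_1\otimes\bar b_2$ generates a copy of $((K\otimes K)/\fp)\otimes_K((K\otimes K)/\fq)$. By Step 2 the prime defined by the first and third embeddings contains $\fa$. Hence $K_3$ has transcendence degree at most one over $K_1$. It has transcendence degree exactly one over $K_2$ and over $K_1K_2$.

The locus over $\overline{K_1K_2}$ of a finite tuple generating $K_3$ is therefore a curve defined over both $\overline{K_1}$ and $\overline{K_2}$. Its smallest field of definition lies in $\Lambda=\overline{K_1}\cap\overline{K_2}$, so $\trdeg_\Lambda\Lambda K_3=1$. On the other hand, $\overline{K_1}\cap\overline{K_2}$ and $\overline{K_2}\cap\overline{K_3}$ omit the image of $c$ in $K_2$, so each has transcendence degree at most $m-1$ over $F$. It follows that $\trdeg_F\Lambda=m-1$ and $\Lambda\subseteq\overline{K_3}$. Hence
$$\overline{K_1}\cap\overline{K_2}=\overline{K_2}\cap\overline{K_3}.$$

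Keep $K_2$ and $K_3$ fixed. Any automorphism of $\overline{K_2}$ over $K_2$ extends to one of $\Omega$ that carries $K_1$ to a field independent from $K_3$ over $K_2$. The displayed equality holds for that field too, so $\Lambda$ is stable under the automorphism. Thus $\Lambda$ is algebraic over $\Lambda\cap K_2$, which is the image of $\Lambda(\fp)$. Also $\Lambda\cap K_2=K_2\cap\overline{K_3}$ does not depend on $\fp$.

We write $\Lambda_c=\Lambda(\fp)$. This field is algebraically closed in $K$, and $c\notin\Lambda_c$.

\smallskip
\emph{Step 4: Conclusion.}
Suppose that $m\ge2$. Choose $c_1\in K$ and then $c_2\in\Lambda_{c_1}$, both transcendental over $F$. For $\varepsilon\in k$ the element $c=c_1+\varepsilon c_2$ is transcendental. We show that, for all but countably many $\varepsilon$, the module $H(c_0,c)$ shares an associated prime with each $H(c_0,c_i)$. Then $\Lambda_{c_1}=\Lambda_c=\Lambda_{c_2}$, which is absurd since $c_2\notin\Lambda_{c_2}$. As scaling $c$ does not change $H(c_0,c)$, it is enough to treat $i=1$.

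Let $z_1,\dots,z_m$ be a transcendence basis of $K$ over $F$, and let $B'$ be the kernel of $B\to\bigoplus_jH(c_0,z_j)$. If $b\in B'$, then $\End(Y,c_0)\,bK$ has finite length over $\End(Y,c_0)$, by Lemma \ref{fin}(b). So every $H(c_0,c)$ is a factor of $B/B'$. The conclusion of Proposition \ref{radical} holds for elements of $B/B'$.

Choose $b\in B$ whose image in $H(c_0,c_1)$ has a prime annihilator $\fp$. Since $\fp$ has dimension $m+1$, it is minimal over the annihilator of $b$ in $B/B'$. After multiplying $b$ by an element outside $\fp$ that lies in the other minimal primes, we may assume that this annihilator equals $\fp$.

Restrict $b$ to a line in $(Y,c_0)$ on which it is not finite for $c_1$, and let $D$ be the endomorphism ring of that line. The elements $b(c_1+xc_2)^j$ are independent over $D[x]$, as one sees at $x=0$. Finitely many independent elements of a free $D[x]$-module stay independent at $x=\varepsilon$ for all but finitely many $\varepsilon\in k$. This is because the torsion submodule of the factor by their span has finite length.

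So for all but countably many $\varepsilon$, the image of $b$ in $H(c_0,c)$ is nonzero and killed by $\fp$. All associated primes of $H(c_0,c)$ have dimension $m+1$, so $\fp$ is one of them.
\end{proof}

\begin{prop}\label{lines}
Every line $(L,c)$ over $F$ is locally Artinian over $A_{F(t)}$.
\end{prop}
\begin{proof}
By Proposition \ref{one}, $K$ is finite over $F(z)$ for some $z$. By Proposition \ref{nonzero} there is a map $\varphi:(L,c)\to(Y,z)$ that is not finite. Apply Lemma \ref{res} with $R=Q\otimes K$, $M=L\otimes_FK$ and $X=Y$. The induced map $L[z]\to E/Y_{K(t)}$ intertwines $c$ with $t$.

Suppose that its kernel is nonzero. By Lemma \ref{dens}(a) the kernel contains $Lf$, where $0\ne f=\sum f_az^a$ has coefficients in $\End(L,c)$. Put $p=\sum f_a\varphi z^a$. For $u\in L$, the series $\sum_j(uc^jp)t^{-j-1}$ lies in $Y_{K(t)}$. Let $\sum g_jt^j\in K[t]$ be a common denominator of these series, as $u$ runs through finitely many generators of $L$. Then $\sum_jc^jpg_j=0$. So $p$ is finite by Lemma \ref{fin}(c), and $\varphi$ is finite by (H1). This is a contradiction.

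Hence $L\otimes_{F(t)}F(t,z)$ embeds in $E/Y_{K(t)}$. The latter is locally Artinian over $A_{K(t)}$, and so over $A_{F(t,z)}$. The result follows by faithful flatness.
\end{proof}

\section{Primitive Algebras}\label{prim}
\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses pass to factor rings, so we may assume that $A$ is primitive and not Artinian. It is enough to show that $Q_k/A$ is a locally Artinian left module. For then $A/Aa\cong Aa^{-1}/A$ is Artinian for every regular $a$, and $A$ has Krull dimension one.

\smallskip
\emph{Step 1: Let $t$ act on $Q_k$ as right multiplication by $\xi\in A$. If $U$ is a finitely generated $A[t]$-subquotient of $Q_k$, then $U\otimes_{k[t]}k(t)$ has finite length.}
We may assume that $U\subseteq Q_k$. The composition factors of the pair $(Q_F,\xi)$ are either lines or torsion over $F[t]$. So $Q_F\otimes_{F[t]}F(t)$ is locally Artinian by Proposition \ref{lines}. It contains $U\otimes_{k[t]}F(t)$, which gives the assertion.

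\smallskip
\emph{Step 2: There is a nonzero ideal $I$ such that $I/I'$ is finite dimensional for every nonzero ideal $I'\subseteq I$.}
Choose $I$ to minimize the sum of the $r$ lengths given by Step 1 for $\xi_1,\dots,\xi_r$. Then each $\xi_i$ acts locally algebraically on the right of $I/I'$. By finite height, this finitely generated right module is finite dimensional.

\smallskip
\emph{Step 3: Let $Z$ be a nonzero factor bimodule of $Q_k/I$ with zero left socle. Then some nonzero element of $Z$ is killed on the right by a nonzero ideal.}
Let $d\geq1$ be the least Krull dimension of a nonzero finitely generated left submodule of $Z$. Call a module \emph{negligible} if its finitely generated submodules have Krull dimension less than $d$. Call a left submodule of $Z$ \emph{small} if it is negligible modulo a finite sum of $d$-critical submodules.

Let $N\subseteq Z$ be $d$-critical and let $\xi\in A$. Since $N\otimes k(t)$ is not Artinian, Step 1 shows that the map $N[t]\to Z$ defined by $\xi$ has nonzero kernel. Taking leading coefficients, we find $n$ and a nonzero submodule $N'$ of $N$ with $N'\xi^n\subseteq\sum_{j<n}N\xi^j$. So $Nk[\xi]/\sum_{j<n}N\xi^j$ is filtered by images of $N/N'$, and is negligible. Each $N\xi^j$ is zero or isomorphic to $N$, so $Nk[\xi]$ is small.

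It follows that $Mk[\xi]$ is small whenever $M$ is. By finite height $NA$ is small, so $NA/N_0$ is negligible for some finitely generated $N_0$. As $Q_k/I$ is torsion on the right, $N_0a=0$ for some regular $a\in A$. Then $NAa$ is a negligible submodule of $Z$, so it is zero. Thus $AaA$ kills $N$.

\smallskip
\emph{Step 4: The left module $Q_k/I$ is locally Artinian.}
Let $Z$ be the factor of $Q_k/I$ by its largest locally Artinian left submodule. This is a bimodule with zero left socle. Let $Z_0$ be the sub-bimodule of elements killed on the right by some nonzero ideal. Since $A$ is prime and right Noetherian, no nonzero element of $Z/Z_0$ is killed by a nonzero ideal.

Moreover $Z/Z_0$ has zero left socle. Indeed, suppose that $\fl z\subseteq Z_0$, where $\fl$ is a left ideal and $A/\fl$ is Artinian. Then $\fl zP=0$ for a nonzero ideal $P$, since $\fl$ is finitely generated. Each element of $zP$ generates an Artinian left module, so $zP=0$. By Step 3 we conclude that $Z=Z_0$.

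Now $Z=ZI$, because $Q_kI=Q_k$. If $A$ has a smallest nonzero ideal, we may take it for $I$, and then $Z=0$. In general $zI$ is finite dimensional for each $z\in Z$, by Step 2. So if $Z\ne0$, some $q\in Q_k$ has a nonzero image in $Z$ which is killed by an ideal $J$ of finite codimension.

As $J$ is a finitely generated right ideal, there is a left ideal $\fl$ with $A/\fl$ Artinian and $\fl qJ\subseteq I$. But
$$\{x\in Q_k:xJ\subseteq I\}/I=\Hom_A(A/J,Q_k/I)$$
embeds in the group $\Ext^1_A(A/J,I)$ of right modules, which is finite dimensional by $(\chi)$. Thus $(Aq+I)/I$ is Artinian, and $q$ has zero image in $Z$. This contradiction shows that $Z=0$.
\end{proof}

\section{A Positive Result}
We now drop the standing assumptions on $A$. The bimodule in the next proof is the one that appears in Jategaonkar's Main Lemma.

\begin{proof}[Proof of Theorem \ref{char}]
If $(\diamond)$ holds, then (a) is Theorem \ref{main}. Condition (b) holds because a faithful module of finite length over a prime ring has a faithful composition factor.

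Conversely assume (a) and (b), and suppose that $(\diamond)$ fails.

\smallskip
\emph{Step 1: Choice of a module.}
There is a finitely generated module $M$ with an essential submodule $S$ of finite length such that $N=M/S$ is nonzero with zero socle. Choose $S$ of least length. Then $S$ is simple. Otherwise let $S'\subset S$ be simple. By minimality $S/S'$ is not essential in $M/S'$, so some $M'\supsetneq S'$ has $M'\cap S=S'$, and $(M',S')$ contradicts minimality.

After shrinking $M$, we may assume that all submodules properly containing $S$ have the same annihilator $J$, and that all nonzero submodules of $N$ have the same annihilator $P$. Then $P$ is prime. Put $P'=\ann S$, $R=A/P'$ and $T=A/P$. By (a), primitive factors of $A$ have property $(\diamond)$. So $P'M\ne0$, and using (b) we also have $J\ne P$.

\smallskip
\emph{Step 2: The $R$--$T$-bimodule $B=(P\cap P')/J$ is nonzero and torsionfree on each side.}
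If $P'M=S$, then $B=P'/J\ne0$. Otherwise $P'M$ has annihilator $J$, so $PP'\not\subseteq J$ and again $B\ne0$.

There is a pairing $B\times N\to S$, and no nonzero element of $B$ kills a nonzero submodule of $N$. It follows that every nonzero sub-bimodule of $B$ is faithful on both sides. A torsion submodule would be a sub-bimodule, finitely generated on the other side, and hence unfaithful. So $B$ is torsionfree. By \cite[Chapter 5]{KL}, algebras with a bimodule that is faithful and finitely generated on both sides have the same GK-dimension. Thus $\GK R=\GK T$.

\smallskip
\emph{Step 3: The $T$-module $N$ is torsion.}
Let $0\ne n\in N$, and let $b_1,\dots,b_d$ generate $B$ on the left. The linear map $Tn\to S^d$, $x\mapsto(b_ix)$, is injective. For each finite dimensional subspace $V$ of $T$ there is a finite dimensional subspace $W$ of $R$ with $b_iV\subseteq\sum_jWb_j$ for all $i$. Hence $\GK Tn\le\GK S$.

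If $R$ is Artinian, then $S$ is finite dimensional, and so is $Tn$. This is impossible as $N$ has zero socle. So $S$ is a torsion $R$-module, and $\GK S\le\GK R-1<\GK T$. Thus $Tn$ contains no copy of a nonzero left ideal of $T$, and $an=0$ for some regular $a\in T$.

\smallskip
\emph{Step 4: Conclusion.}
Since $Ba\cong B$, the left $R$-module $B/Ba$ is torsion. It has finite length by (a). Choose a left ideal $\fl\supsetneq\ann n$ of $T$ such that $B\fl/Ba$ has least length.

Let $\tau$ be the sum of the images of all right $T$-homomorphisms $B\to T$. This is a nonzero ideal, as $B$ is finitely generated and torsionfree. If $\fl\supseteq\fl'\supsetneq\ann n$, then $B\fl=B\fl'$, and so $\tau\fl\subseteq\fl'$. Thus $\tau\fl n$ lies in every nonzero submodule of $\fl n$. Since $N$ has zero socle, $\tau\fl n=0$. This contradicts the choice of $P$, so $(\diamond)$ holds.

\smallskip
For the last assertion, let $M$ be a faithful finitely generated monolithic module over a non-primitive prime factor. Suppose that its socle is killed by a nonzero normal element $x$. The ideal generated by $x$ has the Artin--Rees property \cite[Section 4.2]{MR}, so $x^nM=0$ for some $n$. This is impossible, since $x$ is regular.
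\end{proof}

\begin{cor}
An algebra as in Theorem \ref{char} has property $(\diamond)$ if and only if all its prime factors do. In particular, if it fails $(\diamond)$ while all its proper factors satisfy $(\diamond)$, then it is prime.
\end{cor}
\begin{proof}
Conditions (a) and (b) concern only prime factors.
\end{proof}

\section{Sklyanin Algebras}
For $q$ not a root of unity, the quantum plane and the quantized Weyl algebra are primitive of Krull dimension two. So over $k$, Theorem \ref{main} gives a common reason for the two examples in \cite{CM}. It applies equally to algebras defined by elliptic curves.

\begin{cor}
Let $A$ be the three-dimensional Sklyanin algebra over $k$ attached to an elliptic curve $\mathcal E$ and a translation $\sigma$. Then $A$ has property $(\diamond)$ if and only if $\sigma$ has finite order.
\end{cor}
\begin{proof}
If $\sigma$ has finite order, then $A$ is finite over its center \cite{ATV}, and $(\diamond)$ holds by \cite{J}.

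Suppose that $\sigma$ has infinite order. The algebra $A$ is Noetherian and Artin--Schelter regular, so it satisfies $(\chi)$. It has as a factor the twisted homogeneous coordinate ring $B=\bigoplus_nH^0(\mathcal E,\mathcal L_n)$, where $\deg\mathcal L_n=3n$. This is a domain whose graded quotient ring is simple and whose proper graded factors are finite dimensional \cite{AS}. So every nonzero prime ideal contains $B_{\geq1}$. The Jacobson radical of $B$ is nil since $k$ is uncountable, hence zero, and therefore $B$ is primitive. For $0\neq b\in B_1$ the graded module $B/Bb$ is infinite dimensional, so $B$ has Krull dimension at least two.

It remains to check that $B$ has finite height. As $k$ is uncountable, we can choose $a,b\in B_1$ so that the divisor of $a$ misses all translates of the divisor of $b$ by powers of $\sigma$. Then $aB_{n-1}$ and $B_{n-1}b$ are the spaces of sections of $\mathcal L_n$ vanishing on two disjoint divisors of degree three. By Riemann--Roch their sum is $B_n$ for $n\ge3$. Hence $B=k[a](k+B_1+B_2)k[b]$. By Theorem \ref{main}, neither $B$ nor $A$ has property $(\diamond)$.
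\end{proof}

\end{document}
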